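\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fG}{\mathfrak{g}}
\newcommand{\fH}{\mathfrak{h}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\instrl}{\mathfrak{instrl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\begin{document}

\title{A direct coordinatization of $AG_2$-graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

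\begin{abstract}
De Medts and Smet have shown that, in characteristic different from $2$ and $3$, the central quotients of $(AG_2,A_2)$-graded Lie algebras are exactly the Tits--Kantor--Koecher Lie algebras of structurable algebras having an idempotent $t$ with $t+\ov t=1$.
We give a short, elementary proof. The structurable algebra is read off from the Lie bracket, using only the Jacobi identity and division by $2$ and $3$. No Kantor pairs, automorphisms or earlier coordinatization theorems are needed, and characteristic $5$ requires no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The generalized root system $AG_2$ consists of the twelve roots of $G_2$ and the doubles of the six short ones. Motivated by its role in the theory of Tits hexagons, De Medts and Smet \cite{DMS} studied the Lie algebras graded by $AG_2$ that contain a copy of $\ssl_3$ along the long roots. Their main result, \cite[Theorems 5.5 and 7.7]{DMS}, says that such a Lie algebra $L$ satisfies
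\[ L/Z(L)\cong K(\A), \]
where $K(\A)$ is the Tits--Kantor--Koecher (TKK) Lie algebra of a structurable algebra $\A$ containing an idempotent $t$ with $t+\ov t=1$, and that every such pair $(\A,t)$ occurs. The purpose of this note is to give a simpler proof.

The result belongs to the theory of root-graded Lie algebras developed by Berman and Moody \cite{BM} and by Benkart and Zelmanov \cite{BZ}. Benkart and Elduque \cite{BE} treated a version without the doubled roots, and Yaseen \cite{Yas} allowed these roots in characteristic $0$, under an extra hypothesis.

The difficulty lies in recognizing a structurable algebra inside a $5$-graded Lie algebra whose grading element has the form $[e,f]$, with $e$ of degree $1$ and $f$ of degree $-1$. In characteristic $0$, this is part of the theory of $BC_1$-graded Lie algebras; see Allison \cite{All79} and Benkart and Smirnov \cite{BS}. More generally, one has the criteria in \cite[Corollary 15]{AF} and \cite[Lemma 4.16]{Sta}, but it is pointed out in \cite[\S 5]{DMS} that their proofs do not cover characteristic $5$.

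The proof in \cite{DMS} therefore proceeds as follows. A grade-reversing automorphism of $L$ is built from exponentials of root elements of $\ssl_3$, and turns $L_1$ into a left unital Kantor triple system. A theorem of Elduque, Kamiya and Okubo \cite[Theorem 2.9]{EKO} then produces $\A$. That theorem constructs a second automorphism, in order to reduce to a lemma of Faulkner \cite[Lemma 1.7]{Fau} (see also \cite[Theorem 5.1]{KO}). Finally, the uniqueness of tight envelopes of Kantor pairs \cite{AFS} identifies $L/Z(L)$ with $K(\A)$.

We replace this whole chain by the self-contained argument of Section~\ref{se:recognition}, which rests on two observations. First, no automorphism is required. The hypotheses are symmetric in $e$ and $f$, so they give two multiplications on the same space, and a single linear relation forces these to agree. Second, the triple product $[[x,y],z]$ never has to be expanded. It is determined by its symmetrization in $x,y$ and its skew-symmetrization in $x,z$, and both are given by identities in only two variables. The subalgebra $\ssl_3$ plays no role in this argument; it enters afterwards, mainly to supply the idempotent.

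Sections~\ref{se:gradings} and~\ref{se:structurable} contain the definitions, and Section~\ref{se:recognition} deals with $5$-graded Lie algebras. The theorem of De Medts and Smet is deduced in Section~\ref{se:main}, and its converse is proved in Section~\ref{se:converse}. The only results we quote are two basic facts of Allison: $K(\A)$ is a Lie algebra and, for the converse only, structurable algebras are skew alternative.

\subsection*{Attribution}
Theorems~\ref{th:main} and~\ref{th:converse} are due to De Medts and Smet. From their paper we take the choice of $e$ and $f$, the verification that $t^2=t$, the comparison of weight spaces, and the Peirce decomposition on which the converse is based.

Theorem~\ref{th:recognition} is a form of the recognition results cited above; our contribution is its proof. The involution is the one used in \cite{Fau,EKO}, and Lemmas~\ref{le:coordinates} and~\ref{le:binary} have counterparts for triple systems in \cite[Lemmas 2.4 and 2.5]{EKO}. We rely on \cite{EKO} for the contents of \cite{Fau,KO}, and we claim no priority for individual identities. The permutation argument in Proposition~\ref{pr:triple} is the classical one that proves uniqueness of the Levi-Civita connection.

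\medskip

All algebras are defined over a field $k$ of characteristic different from $2$ and $3$, and may have infinite dimension. In a unital algebra, $1\neq0$.

\section{\texorpdfstring{$(AG_2,A_2)$}{(AG2, A2)}-graded Lie algebras}\label{se:gradings}

We write the weights of $A_2$ in the basis of fundamental weights. The long roots of $AG_2$, which are the roots of $A_2$, are then $\pm(2,-1)$, $\pm(-1,2)$ and $\pm(1,1)$, and the short roots are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Adding the doubled short roots and the origin $o$, we obtain the $19$ points of the hexagon
\[ AG_2^o=\{(p,q)\in\Z^2 \mid |p|,\,|q|,\,|p+q|\leq 2\}. \]

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{DMS}}]\label{def:graded}
A Lie algebra $L$ is \emph{$(AG_2,A_2)$-graded} if it has a $\Z^2$-grading $L=\bigoplus L_\alpha$, with $L_\alpha=0$ for $\alpha\notin AG_2^o$, such that:
\begin{enumerate}
\item the spaces $L_\alpha$ with $\alpha\neq o$ generate $L$;
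\item $L$ has a subalgebra $\fG\cong\ssl_3(k)$, with split Cartan subalgebra $\fH\subseteq L_o$, such that $\fG_\gamma\subseteq L_\gamma$ for each long root $\gamma$;
\item $[h,u]=\alpha(h)u$ for all $h\in\fH$ and $u\in L_\alpha$.
\end{enumerate}
\end{definition}

We fix Chevalley generators $e_i,f_i,h_i$ ($i=1,2$) of $\fG$ with respect to $\fH$, and use the corresponding fundamental weights as our basis. Thus $e_1$ and $e_2$ have degrees $(2,-1)$ and $(-1,2)$, and $h_1$ and $h_2$ act on $L_{(p,q)}$ as $p$ and $q$, respectively.

\section{Structurable algebras and their TKK Lie algebras}\label{se:structurable}

Let $\A$ be a unital algebra, not necessarily associative, with a linear map $x\mapsto\ov x$ whose square is the identity and which fixes $1$. Let $\HH$ and $\Sk$ be the eigenspaces of this map for $1$ and $-1$, and put
\begin{gather*}
V_{x,y}z:=(x\ov y)z+(z\ov y)x-(z\ov x)y,\\
T_xz:=V_{x,1}z=xz+z(x-\ov x),\qquad \psi(x,y):=x\ov y-y\ov x .
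\end{gather*}

\begin{definition}
The algebra $\A$ is \emph{structurable} if $\ov{xy}=\ov y\,\ov x$ and
\begin{equation}\label{eq:structurable}
[V_{x,y},V_{z,w}]=V_{V_{x,y}z,\,w}-V_{z,\,V_{y,x}w}
\end{equation}
for all $x,y,z,w\in\A$. An idempotent $t\in\A$ is \emph{conjugate-supplementary} if $t+\ov t=1$.
\end{definition}

\begin{definition}[{\cite[\S 3]{All79}, \cite[Definition 2.4.1]{BDMS}}]\label{def:TKK}
For a structurable algebra $\A$, let $\instrl(\A)\subseteq\End(\A)$ be the span of the operators $V_{x,y}$. The \emph{TKK Lie algebra} of $\A$ is the $5$-graded Lie algebra
\[ K(\A)=\Sk_{--}\oplus\A_-\oplus\instrl(\A)\oplus\A_+\oplus\Sk_{++}, \]
whose summands have degrees $-2,\dots,2$. The bracket is the commutator on $\instrl(\A)$, and for $x,y,z\in\A$ and $r,s\in\Sk$,
\begin{alignat*}{2}
[x_+,y_-]&=V_{x,y}, &\qquad [s_{++},r_{--}]&=\bigl(z\mapsto s(rz)\bigr),\\
[x_+,y_+]&=\psi(x,y)_{++}, & [x_-,y_-]&=\psi(x,y)_{--},\\
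[s_{++},y_-]&=(sy)_+, & [s_{--},y_+]&=(sy)_-,\\
[V_{x,y},z_+]&=(V_{x,y}z)_+, & [V_{x,y},z_-]&=-(V_{y,x}z)_-,\\
[V_{x,y},s_{++}]&=-\psi(x,sy)_{++}, & [V_{x,y},s_{--}]&=\psi(y,sx)_{--}.
\end{alignat*}
\end{definition}

Since $\psi(s,1)=2s$, the spaces $\A_+$ and $\A_-$ generate $K(\A)$.

\section{From \texorpdfstring{$5$}{5}-graded Lie algebras to structurable algebras}\label{se:recognition}

In this section, $L=L_{-2}\oplus\dots\oplus L_2$ is any $\Z$-graded Lie algebra with non-zero elements $e\in L_1$ and $f\in L_{-1}$ such that $\ad[e,f]$ acts on each $L_n$ as multiplication by $n$. The derivations $Eu:=[u,e]$ and $Fu:=[u,f]$ then satisfy
\begin{equation}\label{eq:EF}
EF-FE=n\quad\text{on }L_n .
\end{equation}
Our hypotheses are preserved if we exchange $e$ with $f$ and $L_n$ with $L_{-n}$. Every construction and every statement therefore has a \emph{mirror image}.

Let $\A$ be a copy of the vector space $L_1$. We write $x_+\in L_1$ for the element corresponding to $x\in\A$, and we define $1\in\A$, $\ov x\in\A$ and $\tau_x\in L_0$ by
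\[ 1_+:=e,\qquad \ov x_+:=x_+-FEx_+,\qquad \tau_x:=Fx_+ . \]
Here and below, $\ov x_\pm$ means $(\ov x)_\pm$. Note that $\ov1=1$.

\begin{lemma}\label{le:coordinates}
The map $x\mapsto\ov x$ has square $\id$, so that $\A=\HH\oplus\Sk$. There are linear bijections $\Sk\to L_2\colon s\mapsto s_{++}$ and $\A\to L_{-1}\colon x\mapsto x_-$, with $1_-=f$, such that:
\begin{enumerate}
\item $Fs_{++}=s_+$, \ $Ex_+=(x-\ov x)_{++}$ \ and \ $Ex_-=-\tau_{\ov x}$;
\item if $\varphi\in L_0$ and $E\varphi=c_+$, then $F\varphi=-\ov c_-$;
\item $E\tau_x=(2x-\ov x)_+$ \ and \ $F\tau_x=(x-2\ov x)_-$;
\item if $L_{-1}$ is identified with $\A$ through $x\mapsto x_-$, then the mirror construction yields the same map $x\mapsto\ov x$ and exchanges $x_+$ with $x_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L_2$ we have $E=0$, and hence $EF=2$. So the restriction $P$ of $FE$ to $L_1$ satisfies $P^2=2P$, that is, $(1-P)^2=1$. Moreover, $EL_1=L_2$, and $F$ maps $L_2$ bijectively onto $PL_1=\{s_+\mid s\in\Sk\}$. This defines $s_{++}$ and gives the first two formulas of (i).

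By \eqref{eq:EF}, $E\tau_x=EFx_+=(2x-\ov x)_+$. The map $x\mapsto 2x-\ov x$ acts as $1$ on $\HH$ and as $3$ on $\Sk$, so $EF$ is bijective on $L_1$. By symmetry, $FE$ is bijective on $L_{-1}$. It follows that $F$ is injective on $L_1$, that $E$ is injective on $L_{-1}$, and, as $EF=FE$ on $L_0$, that
\[ FL_1=FEL_0=EFL_0=EL_{-1}. \]
Thus $Ex_-=-\tau_{\ov x}$ defines a bijection $x\mapsto x_-$, and $1_-=f$ because $Ef=-\tau_1$.

In (ii), we have $EF\varphi=FE\varphi=\tau_c=E(-\ov c_-)$, and we may cancel $E$. Taking $\varphi=\tau_x$ completes (iii). Finally, $FEx_-=-F\tau_{\ov x}=(2x-\ov x)_-$, so \eqref{eq:EF} gives $\ov x_-=x_--EFx_-$. We also have $Fx_+=-E\ov x_-$. These two equations are the mirror images of the definitions of $\ov x$ and $x_-$, which proves (iv).
\end{proof}

We write $s_{--}\in L_{-2}$ for the mirror image of $s_{++}$, and put $W_{x,y}:=[x_+,y_-]\in L_0$.

\begin{definition}\label{def:product}
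We define a bilinear multiplication on $\A$ by
\[ (ay)_+:=[\tau_a,y_+],\qquad (sy)_+:=[s_{++},y_-]\qquad(a\in\HH,\ s\in\Sk,\ y\in\A). \]
\end{definition}

We have $1y=y$ because $\tau_1=[e,f]$. Also $a1=a$ and $s1=s$, because $E\tau_a=a_+$ and $Fs_{++}=s_+$. So $\A$ is unital, and $V_{x,y}$, $T_x$ and $\psi$ are defined as in Section~\ref{se:structurable}.

\begin{lemma}\label{le:binary}
For all $x,y\in\A$, we have:
\begin{enumerate}
\item $[\tau_x,y_+]=(T_xy)_+$;
\item $\psi(x,y)\in\Sk$ and $[x_+,y_+]=\psi(x,y)_{++}$;
\item $\ov{xy}=\ov y\,\ov x$;
\item $EW_{x,y}=(x\ov y+\ov yx-\ov xy)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $a\in\HH$ and $r,s\in\Sk$.

(i) Write $[\tau_x,y_+]=(x\circ y)_+$. Then $a\circ y=ay$ by definition, and we must show that $s\circ y=sy+2ys$. Applying $F^2$ to $[s_{++},y_+]=0$ gives
\[ s\circ y-2\,y\circ s=s(2\ov y-y). \]
For $y\in\HH$, this is the claim. For $y=r$, it reads $s\circ r-2\,r\circ s=-3sr$. Adding twice the same equation with $r$ and $s$ interchanged gives $-3\,s\circ r=-3sr-6rs$, as required.

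(ii) By (i), $F[x_+,y_+]=(T_xy-T_yx)_+=\psi(x,y)_+$. Now use the definition of $s_{++}$.

(iii) Applying $F$ to $[x_+,s_{++}]=0$ gives $[\tau_x,s_{++}]=-[x_+,s_+]$. Hence
\begin{align*}
E(ay)_+&=E[\tau_a,y_+]=[a_+,y_+]+[\tau_a,(y-\ov y)_{++}]=[a_+,\ov y_+],\\
E(sy)_+&=E[s_{++},y_-]=[\tau_{\ov y},s_{++}]=[s_+,\ov y_+].
\end{align*}
So $E(xy)_+=[x_+,\ov y_+]$ for all $x$. By (ii), this says that $xy-\ov{xy}=xy-\ov y\,\ov x$.

(iv) We have $EW_{x,y}=[(x-\ov x)_{++},y_-]+[\tau_{\ov y},x_+]=\bigl((x-\ov x)y+T_{\ov y}x\bigr)_+$, and it remains to expand $T_{\ov y}x$.
\end{proof}

The next lemma takes the place of a grade-reversing automorphism.

\begin{lemma}\label{le:mirror}
The mirror image of Definition~\ref{def:product} is the same multiplication on $\A$.
\end{lemma}

\begin{proof}
Denote the mirror multiplication by $*$, and let $\delta(x,y):=x*y-xy$. We compute $F[y_-,x_+]=-FW_{x,y}$ in two ways. The mirror image of Lemma~\ref{le:binary}(iv) gives $(y*\ov x+\ov x*y-\ov y*x)_-$. Lemma~\ref{le:coordinates}(ii), together with Lemma~\ref{le:binary}(iii) and~(iv), gives $(y\ov x+\ov xy-\ov yx)_-$. Comparing the two and replacing $x$ by $\ov x$, we find
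\[ \delta(\ov y,\ov x)=\delta(x,y)+\delta(y,x). \]
The right-hand side is symmetric in $x$ and $y$, so $\delta$ is symmetric, and therefore $\delta(\ov x,\ov y)=2\delta(x,y)$. Using this twice gives $\delta=4\delta$, so $\delta=0$.
\end{proof}

Consequently, the identities that we prove remain true, for the same algebra $\A$, when the subscripts $+$ and $-$ are exchanged, with $\tau_x$ read as $[x_+,1_-]$ and $W_{x,y}$ as $[x_+,y_-]$.

\begin{lemma}\label{le:symmetric}
For all $x,y\in\A$, we have $W_{x,y}+W_{y,x}=\tau_{x\ov y+y\ov x}$.
\end{lemma}

\begin{proof}
We first show that the left-hand side lies in $\tau_\A=FL_1=EL_{-1}$. Expanding $F[x_+,\tau_y]$ and $E[\tau_x,\ov y_-]$, which both lie in this space, gives
\[ W_{x,\,2\ov y-y}\equiv[\tau_x,\tau_y]\equiv W_{2x-\ov x,\,\ov y}\pmod{\tau_\A}. \]
By bilinearity, we may assume that $\ov x=\epsilon x$ and $\ov y=\eta y$ with $\epsilon,\eta\in\{1,-1\}$. If $\epsilon\neq\eta$, the outer terms differ by $2W_{x,y}$, so $W_{x,y}\equiv0$, and likewise $W_{y,x}\equiv0$. If $\epsilon=\eta$, then
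\[ (2\eta-1)(W_{x,y}+W_{y,x})\equiv[\tau_x,\tau_y]+[\tau_y,\tau_x]=0, \]
and $2\eta-1\in\{1,-3\}$ is invertible.

So both sides of the asserted identity lie in $\tau_\A$, on which $E$ is injective by Lemma~\ref{le:coordinates}(iii). Since $x\ov y+y\ov x\in\HH$, Lemmas~\ref{le:binary}(iv) and~\ref{le:coordinates}(iii) show that $E$ maps both sides to $(x\ov y+y\ov x)_+$.
\end{proof}

\begin{proposition}\label{pr:triple}
For all $x,y,z\in\A$, we have
\[ [W_{x,y},z_+]=(V_{x,y}z)_+\qquad\text{and}\qquad[W_{x,y},z_-]=-(V_{y,x}z)_- . \]
Moreover, $\A$ is structurable.
\end{proposition}

\begin{proof}
Write $[W_{x,y},z_+]=\{x,y,z\}_+$. By Lemma~\ref{le:symmetric},
\[ \{x,y,z\}+\{y,x,z\}=(x\ov y+y\ov x)z . \]
By the Jacobi identity, $[W_{x,y},z_+]-[W_{z,y},x_+]=[[x_+,z_+],y_-]$, so Lemma~\ref{le:binary}(ii) gives
\[ \{x,y,z\}-\{z,y,x\}=\psi(x,z)y . \]
The expression $V_{x,y}z=(x\ov y)z+(z\ov y)x-(z\ov x)y$ visibly satisfies the same two equations. The difference $\Delta(x,y,z):=\{x,y,z\}-V_{x,y}z$ is thus skew in its first two arguments and symmetric in its outer two, whence
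\[ \Delta(x,y,z)=-\Delta(y,x,z)=-\Delta(z,x,y). \]
Three cyclic shifts give $\Delta=-\Delta$, so $\Delta=0$. This proves the first formula. Its mirror image is $[[y_-,x_+],z_-]=(V_{y,x}z)_-$, which is the second.

The Jacobi identity now gives $[W_{x,y},W_{z,w}]=W_{V_{x,y}z,\,w}-W_{z,\,V_{y,x}w}$, and letting both sides act on $L_1$ yields \eqref{eq:structurable}.
\end{proof}

\begin{theorem}\label{th:recognition}
Assume in addition that $L_0=[L_1,L_{-1}]$. Then there is a surjective graded homomorphism $\pi\colon L\to K(\A)$, with kernel $Z(L)$, that maps $x_\pm$, $s_{++}$ and $s_{--}$ to the elements of the same name and $W_{x,y}$ to $V_{x,y}$.
\end{theorem}

\begin{proof}
Define $\pi$ as stated in non-zero degrees, and let it send $\varphi\in L_0$ to its action on $L_1\cong\A$. By Proposition~\ref{pr:triple}, $\pi(W_{x,y})=V_{x,y}$. So $\pi$ maps $L$ onto $K(\A)$, and it preserves brackets within $L_0$.

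The second, third and fourth rows of Definition~\ref{def:TKK} hold in $L$ by Lemma~\ref{le:binary}(ii), Definition~\ref{def:product}, their mirror images, and Proposition~\ref{pr:triple}. The remaining brackets follow from the Jacobi identity:
\begin{align*}
[[s_{++},r_{--}],z_+]&=[s_{++},[r_{--},z_+]]=\bigl(s(rz)\bigr)_+,\\
[W_{x,y},s_{++}]&=[x_+,[y_-,s_{++}]]=-\psi(x,sy)_{++},\\
[W_{x,y},s_{--}]&=[[x_+,s_{--}],y_-]=\psi(y,sx)_{--}.
\end{align*}
Hence $\pi$ is a homomorphism.

Its kernel is an ideal contained in $L_0$, so it commutes with $L_1$ and $L_{-1}$. These spaces generate $L$, so the kernel is central. Conversely, a central element commutes with $[e,f]$ and hence lies in $L_0$; as it acts trivially on $L_1$, it lies in the kernel.
\end{proof}

\section{From \texorpdfstring{$(AG_2,A_2)$}{(AG2, A2)}-gradings to idempotents}\label{se:main}

Let $L$ be $(AG_2,A_2)$-graded, with Chevalley generators as in Section~\ref{se:gradings}. Put
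\[ L_n:=\bigoplus_{p+q=n}L_{(p,q)},\qquad e:=e_1+e_2,\qquad f:=f_1+f_2,\qquad h:=h_1+h_2 . \]
This is a $5$-grading with $e\in L_1$ and $f\in L_{-1}$, and $[e,f]=h$ acts on $L_n$ as $n$. So Section~\ref{se:recognition} applies.

\begin{theorem}[De Medts--Smet]\label{th:main}
Let $L$ be an $(AG_2,A_2)$-graded Lie algebra. There exist a structurable algebra $\A$, an element $t\in\A$ and a homomorphism $\pi\colon L\to K(\A)$ with the following properties.
\begin{enumerate}
\item The map $\pi$ induces an isomorphism $L/Z(L)\cong K(\A)$ of $5$-graded Lie algebras.
\item The element $t$ is a conjugate-supplementary idempotent.
\item The map $\pi$ sends
\begin{alignat*}{3}
e_1&\mapsto t_+, &\qquad f_1&\mapsto\ov t_-, &\qquad h_1&\mapsto T_t,\\
e_2&\mapsto\ov t_+, & f_2&\mapsto t_-, & h_2&\mapsto T_{\ov t},\\
e&\mapsto1_+, & f&\mapsto1_-, & h&\mapsto\id_\A .
\end{alignat*}
\item For each $(p,q)\in AG_2^o$, the image of $L_{(p,q)}$ is
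\[ K(\A)_{(p,q)}:=\{u\in K(\A)\mid[T_t,u]=pu,\ [T_{\ov t},u]=qu\}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $I:=[L_1,L_{-1}]\oplus\bigoplus_{n\neq0}L_n$. Since $L_2=[L_1,e]$, the Jacobi identity gives $[L_2,L_{-2}]\subseteq[L_1,L_{-1}]$, and it follows that $I$ is an ideal. It contains $h_1=[e_1,f_1]$ and $h_2=[e_2,f_2]$. For $\alpha\neq o$, one of these two elements acts invertibly on $L_\alpha$, so $L_\alpha\subseteq I$. Hence $I=L$, and Theorem~\ref{th:recognition} provides $\A$ and $\pi$.

(ii), (iii) Define $t$ by $t_+=e_1$. As $Fe_i=h_i$, we have
\[ FEe_1=F[e_1,e_2]=[h_1,e_2]+[e_1,h_2]=e_1-e_2 . \]
So $\ov t_+=e_2$, and therefore $t+\ov t=1$, $\tau_t=h_1$ and $\tau_{\ov t}=h_2$. From $Ef_1=-h_1=-\tau_t$ we get $f_1=\ov t_-$, and then $f_2=f-f_1=t_-$. Since $\pi(\tau_x)=T_x$, this proves (iii). The relation $[h_1,e_1]=2e_1$ becomes $2t=T_tt=3t^2-t$, so $t^2=t$.

(iv) By (iii), $\pi(L_{(p,q)})\subseteq K(\A)_{(p,q)}$. The integers $-2,\dots,2$ are distinct in $k$, so the sum of the spaces $K(\A)_{(p,q)}$ is direct. As $\pi$ is surjective, all these inclusions are equalities.
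\end{proof}

\section{From idempotents to \texorpdfstring{$(AG_2,A_2)$}{(AG2, A2)}-gradings}\label{se:converse}

Now let $\A$ be a structurable algebra with a conjugate-supplementary idempotent $t$. For $i,j\in\{0,1\}$, put $\A_{ij}:=\{x\in\A\mid tx=ix,\ xt=jx\}$, and put $\A_{ij}:=0$ for all other integers $i,j$. The following lemma is \cite[Propositions 6.1 and 6.5]{DMS}; we include its short proof.

\begin{lemma}\label{le:peirce}
We have $\A=\bigoplus\A_{ij}$, with $\ov{\A_{ij}}=\A_{1-j,\,1-i}$ and
\[ \A_{ij}\A_{lm}\subseteq\A_{i+j-l,\;l+m-j}\qquad(i,j,l,m\in\{0,1\}). \]
\end{lemma}

\begin{proof}
Write $[x,y,z]:=(xy)z-x(yz)$. By \cite[Proposition 1]{All78}, we have $[s,x,y]=-[x,s,y]=[x,y,s]$ for all $s\in\Sk$ and $x,y\in\A$. Since $2t-1\in\Sk$, it follows that
\begin{equation}\label{eq:alternative}
[t,x,y]=-[x,t,y]=[x,y,t].
\end{equation}
Taking $x=t$ or $y=t$ shows that left and right multiplication by $t$ are commuting idempotent operators. This gives the decomposition, and the formula for $\ov{\A_{ij}}$ follows from $\ov t=1-t$. For $x\in\A_{ij}$ and $y\in\A_{lm}$, equation \eqref{eq:alternative} becomes $t(xy)=(i+j-l)xy$ and $(xy)t=(l+m-j)xy$. The coefficients lie in $\{-1,0,1,2\}$, and these integers are distinct in $k$, so the multiplication rule follows.
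\end{proof}

We grade the vector space $\A$ by $\Z$ in two ways, setting
\[ w(x):=i+2j-1\quad\text{and}\quad d(x):=i-j\qquad\text{for }x\in\A_{ij}. \]
Then $T_tx=w(x)x$. Regarding $0$ as homogeneous of every degree, we obtain from Lemma~\ref{le:peirce} the rules
\begin{equation}\label{eq:degrees}
d(\ov x)=d(x),\qquad w(xy)=d(x)+w(y),\qquad d(x\ov y)=w(x)+w(y)-1 .
\end{equation}
In particular, $\Sk$ is graded by $d$.

\begin{lemma}\label{le:shift}
For $w$-homogeneous $x$ and $y$, the operator $V_{x,y}$ raises $w$ by $w(x)+w(y)-1$. It is zero if this integer equals $\pm3$.
\end{lemma}

\begin{proof}
By \eqref{eq:degrees}, $w((x\ov y)z)=w(x)+w(y)+w(z)-1$. This is symmetric in $x,y,z$, so it applies to all three terms of $V_{x,y}z$.

The shift $3$ occurs only for $x,y\in\A_{11}$. Since $-1\leq w\leq2$, we then only need to evaluate $V_{x,y}$ on $z\in\A_{00}$. Each term of $V_{x,y}z$ vanishes, because $\ov x,\ov y\in\A_{00}$, $\A_{00}\A_{00}\subseteq\A_{00}$ and $\A_{11}\A_{00}=\A_{00}\A_{11}=0$. For the shift $-3$, exchange $\A_{11}$ and $\A_{00}$.
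\end{proof}

\begin{theorem}[De Medts--Smet]\label{th:converse}
Let $\A$ be a structurable algebra with a conjugate-supplementary idempotent $t$. Then $K(\A)$ is $(AG_2,A_2)$-graded, and its root spaces are the spaces $K(\A)_{(p,q)}$ of Theorem~\ref{th:main}{\rm(iv)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:shift}, $\instrl(\A)$ is a graded subspace of $\End(\A)$ with respect to $w$. We refine the degree $n$ on $K(\A)$ by a second integer $p$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & s_{--} & x_- & V_{x,y} & x_+ & s_{++}\\ \hline
n & -2 & -1 & 0 & 1 & 2\\
p & d(s)-1 & w(x)-1 & w(x)+w(y)-1 & w(x) & d(s)+1\\
\text{range of }p & [-2,0] & [-2,1] & [-2,2] & [-1,2] & [0,2]
\end{array}
\]
By \eqref{eq:degrees} and Lemma~\ref{le:shift}, $p$ is additive in each formula of Definition~\ref{def:TKK}. For instance, in the last row, $\psi(x,sy)_{++}$ has $p=w(x)+w(y)+d(s)$, and $\psi(y,sx)_{--}$ has $p=w(x)+w(y)+d(s)-2$. With $q:=n-p$, we therefore get a $\Z^2$-grading by $(p,q)$, and the table shows that its support lies in $AG_2^o$. Condition (i) of Definition~\ref{def:graded} holds because $\A_+$ and $\A_-$ generate $K(\A)$.

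Define $e_i,f_i,h_i\in K(\A)$ to be the elements listed in Theorem~\ref{th:main}(iii). By Lemma~\ref{le:shift}, $V_{t,t}=V_{\ov t,\ov t}=0$. Hence $V_{t,\ov t}=T_t$ and $V_{\ov t,t}=T_{\ov t}=\id-T_t$, so $[e_i,f_j]=\delta_{ij}h_i$. It also follows that
\[ [h_1,x_+]=w(x)x_+\qquad\text{and}\qquad[h_1,x_-]=-(T_{\ov t}x)_-=(w(x)-1)x_- . \]
So the derivation $\ad h_1$ is multiplication by $p$ on the generators, and hence on all of $K(\A)$. Since $h_1+h_2=\id$ acts as $n$, the element $h_2$ acts as $q$. This is condition (iii), and it identifies the root spaces as claimed.

Finally, $e_1,e_2,f_1,f_2$ have degrees $(2,-1)$, $(-1,2)$, $(-2,1)$, $(1,-2)$, the $h_i$ have degree $o$, and $[e_i,[e_1,e_2]]=[f_i,[f_1,f_2]]=0$ by the $5$-grading. Through the Jacobi identity, the relations we have found determine all brackets among the eight elements $e_i$, $f_i$, $h_i$, $[e_1,e_2]$ and $[f_1,f_2]$, exactly as they do in $\ssl_3(k)$. We obtain a non-zero homomorphism $\ssl_3(k)\to K(\A)$, which is injective because $\ssl_3(k)$ is simple. Its image satisfies condition (ii).
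\end{proof}

\subsection*{AI Declaration}
This note was written by Claude (Anthropic). The computations have not been checked with computer algebra or a proof assistant.

\end{document}
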